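\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\PLS}{\textsf{PLS}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Long}{\mathrm{Long}}
\newcommand{\Rest}{\mathrm{Rest}}
\newenvironment{claimproof}{\renewcommand\qedsymbol{$\vartriangleleft$}\begin{proof}}{\end{proof}}

\title{Local Search for Balanced Minimum Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Balanced minimum evolution scores a phylogenetic tree by a sum of input distances, each discounted exponentially in the number of edges between the two taxa concerned.
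In practice, the score is minimized by local search with NNI, SPR, or TBR moves.
We prove that finding a local optimum is \PLS-complete for all three neighborhoods.
For SPR and TBR, this holds even for Hamming distances of explicitly given binary sequences.
Moreover, for all three neighborhoods and every pivoting rule, the search can take exponentially many steps when started at the neighbor-joining tree.
Our results apply as soon as the errors in the distances may exceed half the length of the shortest edge of the true tree by any fixed margin.
This threshold is sharp, since below it the neighbor-joining tree is known to be globally optimal.
\end{abstract}

\section{Introduction}

You have sequenced a gene in a few hundred species and want to know how the species are related.
You compute a distance for every pair and build a first tree by neighbor joining.
Then you hand the tree to a program that keeps rearranging branches for as long as this makes the tree shorter.
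You know that finding the shortest tree is \NP-hard, so you are content with a tree that no single rearrangement improves.
How long might you have to wait?
Could a cleverer program find such a tree quickly?
And does it help if your distances are fairly accurate?

The procedure just described is that of FastME \citep{DG02,LDG15}, a standard tool for distance-based phylogenetics.
Its objective is the \emph{balanced minimum evolution (BME)} length of \citet{Pau00}, in which the distance between two taxa is weighted by $2^{1-\tau}$ if they are $\tau$ edges apart in the tree.
Its moves are nearest neighbor interchanges (NNI) and subtree prune and regraft (SPR) operations.
\citet{DG02} bounded the running time of the NNI search in terms of the number of moves, and observed that this number is small in practice.
To our knowledge, neither a polynomial upper bound nor a superpolynomial lower bound on the number of moves has been proved, and the complexity of finding a local optimum by any method has remained open.

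We settle both questions, for NNI and SPR as well as for the more general tree bisection and reconnection (TBR) moves.
It turns out that the answers depend on the \emph{error ratio} of the input, that is, the largest error in a distance divided by the length of the shortest edge of the true tree.

\subsection{Our Results}

If the error ratio is below $1/2$, then known results imply that the neighbor-joining tree is globally optimal, so the search makes no move at all (Proposition~\ref{prop:easy}).
All of our lower bounds hold for error ratio $1/2+\varepsilon$, where $\varepsilon>0$ is an arbitrary constant.

In Section~\ref{sec:splits}, we warm up with distances that come from splits of the taxa, and show how a missing split gives rise to an improving move.

In Section~\ref{sec:optima}, we prove that finding a local optimum is \PLS-complete for NNI, SPR, and TBR.
For SPR and TBR, no large numbers are needed: the input may consist of $N$ binary sequences of length $O(N^5)$ with their Hamming distances.
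The reason is that the objective supplies large ratios by itself, so that the binary digits of a weight can be stored at different depths of the tree.

Finally, in Section~\ref{sec:dynamics}, we consider the search started at the neighbor-joining tree.
For each of the three neighborhoods and every pivoting rule, it can take $2^{\Omega(N)}$ steps on metrics and $2^{\Omega(\sqrt N)}$ steps on Hamming distances of polynomial-length sequences.
In addition, computing a tree at which it can stop is \PSPACE-hard.

\subsection{Related Work}

Firstly, the global problem is well understood to be hard.
\citet{FJ12} proved that minimizing the BME length is \NP-hard on metrics, and hard to approximate within an exponential factor on general inputs.
Their reduction already uses long paths in the tree to make contributions exponentially small.
Recent work develops exact formulations \citep{CPB26} and relaxations whose output is polished by SPR search \citep{Sku26}.
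Hardness of the global problem does not imply hardness of finding a local optimum.

Secondly, several papers study accuracy on inputs close to a tree metric.
The true tree minimizes the BME length on error-free data \citep{DG04} and, more generally, whenever the error ratio is below $1/2$ \citep{PGG10}.
Neighbor joining \citep{SN87,SK88}, which is a greedy heuristic for the same objective \citep{GS06}, recovers the true tree in the same range \citep{Att99}.
The constant $1/2$ is best possible because errors of that size can cancel an edge \citep{Att99}; our vertex gadget is a localized form of this example.
The closest work on the search itself is that of \citet{BGHM09}, who showed that SPR search reaches the true tree from every start if the error ratio is below $1/3$ (see also \citealp{BM13}).
Our Lemma~\ref{lem:spr} is in the spirit of their argument, but covers trees that are not fully resolved.
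They left open whether NNI search is consistent, and we do not rely on this.

Thirdly, the class \PLS\ was introduced by \citet{JPY88}.
We reduce from local \textsc{Max Cut}, and use its completeness \citep{SY91} as well as the slow instances of \citet{MS24}.

Finally, \citet{KLMS23} studied local search for maximum parsimony.
They proved that finding an improvement within $k$ moves is hard when $k$ is a parameter.
In our setting, each step of the search is easy, and the difficulty lies in reaching its end.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a set of $N\ge4$ \emph{taxa}.
A \emph{tree} is an unrooted tree with leaf set $X$ whose other vertices have degree~$3$.
Let $\tau_T(i,j)$ be the number of edges between taxa $i$ and $j$ in $T$, and let $p_T(i,j):=2^{1-\tau_T(i,j)}$.
For a symmetric function $\delta$ on pairs of distinct taxa, the \emph{length} of $T$ is
\[
L_\delta(T):=\sum_{\{i,j\}\subseteq X}p_T(i,j)\,\delta(i,j).
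\]
By Kraft's equality, $\sum_{j\ne i}p_T(i,j)=1$ for every $i$.
In particular,
\begin{equation}\label{eq:kraft}
|L_\delta(T)|\le \tfrac N2\,\|\delta\|_\infty .
\end{equation}

A \emph{subtree} of $T$ is a component obtained by deleting an edge, rooted at the endpoint of that edge.
We identify a subtree with its set of taxa.
Two disjoint subtrees are \emph{siblings} if their union is a subtree.
A taxon at depth $q$ in a subtree has \emph{weight} $2^{-q}$ in it, so the weights in a subtree sum to~$1$.
For disjoint subtrees $A$ and $B$, let $\Delta_\delta(A,B)$ be the average of $\delta(i,j)$ over $i\in A$ and $j\in B$ with respect to these weights.

An internal edge of $T$ determines four subtrees, say $A,B$ on one side and $C,D$ on the other; we call this the \emph{pairing} $AB|CD$.
The pairs of taxa between $A$ and $B$ contribute $\frac12\Delta_\delta(A,B)$ to the length, those between $A$ and $C$ contribute $\frac14\Delta_\delta(A,C)$, and so on.
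An \emph{NNI move} replaces the pairing by one of the two other pairings, and destroys no subtree except $A\cup B$ and $C\cup D$.
If the result $T'$ has the pairing $AC|BD$, then we obtain the formula of \citet{DG02}:
\begin{equation}\label{eq:nni}
L_\delta(T)-L_\delta(T')=\tfrac14\bigl(\Delta_\delta(A,B)+\Delta_\delta(C,D)-\Delta_\delta(A,C)-\Delta_\delta(B,D)\bigr).
\end{equation}
An \emph{SPR move} detaches a subtree and attaches its root to an edge of the remaining tree.
A \emph{TBR move} deletes an edge and reconnects the two components by a new edge anywhere.
In both cases, vertices of degree~$2$ are suppressed.
Every NNI move is an SPR move, and every SPR move is a TBR move.
Note that a TBR move preserves the tree induced on the taxa of each of the two components.

\begin{definition}
Let $\mathcal N\in\{\mathrm{NNI},\mathrm{SPR},\mathrm{TBR}\}$.
A move is \emph{improving} if it strictly decreases the length.
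In the problem BME/$\mathcal N$, we are given non-negative integer distances $\delta$ and have to find a \emph{local optimum}, that is, a tree without an improving $\mathcal N$-move.
\end{definition}

We say that $\delta$ has \emph{error ratio at most $\rho$} if there is a tree $T^*$ with positive edge lengths such that $\|\delta-d\|_\infty\le\rho f$, where $d$ is the path metric of $T^*$ and $f$ is the length of its shortest edge.

\begin{proposition}[\citealp{Att99,PGG10}]\label{prop:easy}
If $\|\delta-d\|_\infty<f/2$, then neighbor joining returns $T^*$, and $T^*$ minimizes $L_\delta$.
Hence, for error ratio below $1/2$, all three problems can be solved in polynomial time.
\end{proposition}

A \emph{\PLS-reduction} maps instances to instances and solutions back to solutions, both in polynomial time, in such a way that local optima are mapped to local optima.
It is \emph{tight} \citep{SY91} if each target instance has a set $R$ of solutions with the following properties.
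The set $R$ contains all local optima.
Every source solution has a preimage in $R$ that can be computed in polynomial time.
Whenever an improving path has exactly its two endpoints in $R$, their images coincide or are joined by an improving move.

An instance of \textsc{Max Cut} consists of integer weights $w_{uv}$ for $1\le u<v\le n$.
We write its objective as the minimization of
\[
F(\sigma):=\sum_{u<v}w_{uv}\sigma_u\sigma_v,\qquad \sigma\in\{-1,+1\}^n,
\]
and a \emph{flip} changes one coordinate of $\sigma$.
We use three known facts.
\begin{enumerate}[(F1)]
\item Finding a local optimum under flips is \PLS-complete under tight reductions \citep{SY91}.
\item Given an initial solution, computing a local optimum that is reachable from it by improving flips is \PSPACE-hard \citep{PSY90,SY91}.
\item For every $r$, there is an instance with $8r+4$ vertices and integer weights of absolute value at most $2\cdot8^{r+1}$, together with an initial solution from which the only maximal sequence of improving flips has length $\Omega(3^r)$ \citep[Section~2]{MS24}.
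\end{enumerate}

\section{Warm-Up: Splits}\label{sec:splits}

For a nonempty set $S\subsetneq X$, let $\delta_S(i,j)=1$ if $S$ contains exactly one of $i$ and $j$, and $\delta_S(i,j)=0$ otherwise.
Define $c_T(S):=L_{\delta_S}(T)$.
The path metric of a tree with edge lengths is a positive combination of the functions $\delta_S$, one for each edge, so the numbers $c_T(S)$ govern the error-free part of our instances.
Clearly, $c_T(S)=c_T(X\setminus S)$, and $c_T(S)=1$ if $S$ is a subtree of $T$.
Kraft's equality gives
\begin{equation}\label{eq:inside}
c_T(S)=|S|-2\sum_{\{i,j\}\subseteq S}p_T(i,j).
\end{equation}
Moreover, let $\alpha,\beta,\gamma,\theta$ be the total weights of $S$ in the subtrees $A,B,C,D$ of \eqref{eq:nni}.
Then $\Delta_{\delta_S}(A,B)=\alpha+\beta-2\alpha\beta$, and similarly for the other pairs, so \eqref{eq:nni} becomes
\begin{equation}\label{eq:nnisplit}
c_T(S)-c_{T'}(S)=\tfrac12(\alpha-\theta)(\gamma-\beta).
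\end{equation}

Call two sets \emph{compatible} if they are subtrees of a common tree.
We first show that one can always move towards a missing set by an NNI move without losing any set compatible with it.

\begin{lemma}\label{lem:nni}
If $S$ is not a subtree of $T$, then there is an NNI move that decreases $c_T(S)$ by at least $2^{-N}$ and destroys no subtree that is compatible with $S$.
\end{lemma}

\begin{proof}
Call a set \emph{mixed} if it meets both $S$ and $X\setminus S$.
Both $S$ and $X\setminus S$ have at least two elements, so the complement of any taxon is a mixed subtree.
Take an inclusion-minimal mixed subtree.
It is the union of siblings $A\subseteq S$ and $B\subseteq X\setminus S$.
Its complement is mixed too, since otherwise $A=S$ or $B=X\setminus S$.
Hence, there is an internal edge with a pairing $AB|CD$ in which $C\cup D$ is mixed.

We have $\alpha=1$ and $\beta=0$.
By \eqref{eq:nnisplit}, the two NNI moves at this edge decrease $c_T(S)$ by $\frac12(1-\theta)\gamma$ and $\frac12(1-\gamma)\theta$, respectively.
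The sum of these numbers is $\frac12\Delta_{\delta_S}(C,D)$.
As $C\cup D$ is mixed, $S$ separates some $i\in C$ from some $j\in D$, and the product of their weights is at least $2^{-(|C|-1)-(|D|-1)}\ge2^{4-N}$.
Thus, one of the two moves gains at least $2^{-N}$.
It destroys only $A\cup B$ and $C\cup D$.
Since these complementary sets are both mixed, neither is compatible with $S$.
\end{proof}

Applying Lemma~\ref{lem:nni} repeatedly, we recover the well-known fact that
\begin{equation}\label{eq:atleastone}
c_T(S)\ge1\qquad\text{for all $T$ and $S$.}
\end{equation}

The gain in Lemma~\ref{lem:nni} may be exponentially small.
With SPR moves, we can guarantee a constant gain.

\begin{lemma}\label{lem:spr}
Let $z\in X$, and let $\cC$ be a laminar family of nonempty subsets of $X\setminus\{z\}$ that contains all singletons of $X\setminus\{z\}$.
Suppose that every other member of $\cC$ has two or three children, that is, maximal proper subsets in $\cC$.
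If $C\in\cC$ is inclusion-minimal among the members that are not subtrees of $T$, then there is an SPR move that decreases $c_T(C)$ by at least $1/4$ and increases $c_T(S)$ for no $S\in\cC$.
\end{lemma}

\begin{proof}
By minimality, the children of $C$ are subtrees of $T$.
A \emph{piece} is a maximal subtree of $T$ that is a union of children of $C$.
Subtrees avoiding $z$ are nested or disjoint, so $C$ is partitioned into two or three pieces, no two of which are siblings.

Let $A$ and $B$ be two pieces, and let $U_1,\dots,U_r$ be the subtrees that hang off the path from $A$ to $B$, in this order.
Then $r\ge2$.
A third piece, if it exists, lies within a single $U_t$.
By exchanging $A$ and $B$ if necessary, we may assume that it does not lie in $U_1$.
Let $T'$ be obtained by detaching $A$ and attaching it as the sibling of $B$.

Consider a nonempty set $Y\subseteq X\setminus(A\cup B)$, and let $y_t$ be its total weight in $U_t$.
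Among pairs of taxa outside $A\cup B$, the move affects only those between $U_1$ and some $U_t$ with $t\ge2$.
For such a pair, $p_T$ is $2^{-t}$ times the product of the two weights, and the move doubles it.
By \eqref{eq:inside},
\begin{equation}\label{eq:sprgain}
c_T(Y)-c_{T'}(Y)=2\sum_{t=2}^r2^{-t}y_1y_t\ge0.
\end{equation}
Every $S\in\cC$ contains $A\cup B$, is disjoint from $A\cup B$, or lies within one of $A$ and $B$.
In the first two cases, we apply \eqref{eq:sprgain} with $Y=X\setminus S$ and $Y=S$, respectively.
In the third case, $c_T(S)$ is unchanged by \eqref{eq:inside}.

Finally, take $Y=X\setminus C$, so that $y_1=1$.
If $U_2$ is not itself the third piece, then $y_2\ge1/2$.
If it is, then $r\ge3$ because $U_2$ and $B$ are not siblings, and $y_3=1$.
In either case, the right-hand side of \eqref{eq:sprgain} is at least $1/4$.
\end{proof}

\section{Local Optima}\label{sec:optima}

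We are now ready to show that the threshold in Proposition~\ref{prop:easy} cannot be raised, even if we only ask for a local optimum.

\begin{theorem}\label{thm:pls}
For every $\varepsilon>0$, the following statements hold for inputs with error ratio at most $1/2+\varepsilon$.
\begin{enumerate}[(a)]
\item BME/SPR and BME/TBR are \PLS-complete under tight reductions, even if $\delta$ is the Hamming distance of $N$ explicitly given binary sequences of length $O(N^5)$.
\item BME/NNI is \PLS-complete under tight reductions, even if $\delta$ is a metric.
\end{enumerate}
\end{theorem}

The idea of the reduction is as follows.
The true tree has a long backbone that carries two identical arms for every vertex of the \textsc{Max Cut} instance.
The two arms are separated by a short edge, and errors of about half its length make their two orders exactly equally good.
All other edges are so long that every local optimum contains them.
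The orders of the arms are then decided by much smaller errors between arms of different vertices.
Such an error has an effect that halves with every level of depth, which allows us to write down the weights $w_{uv}$ one binary digit at a time.

\subsection{The Construction}

Fix an integer $k\ge2$ with $1/(2(2^k-1))\le\varepsilon$, and let $g:=k+2$.
Consider an instance of \textsc{Max Cut} with $n\ge2$ vertices and $|w_{uv}|<2^b$.
The construction has a \emph{small} variant, in which all distances are polynomially bounded, and a \emph{large} variant, in which they have polynomially many bits.

\paragraph{Digits.}
We choose $M\ge1$ and integers $t_{uvq}$ such that
\begin{equation}\label{eq:digits}
2^{(v-u)g}\,w_{uv}=\sum_{q=1}^M t_{uvq}\,2^{M-q}\qquad\text{for all $u<v$.}
\end{equation}
In the small variant, let $M:=ng+b$ and take the binary digits with the sign of $w_{uv}$, so that $t_{uvq}\in\{-1,0,1\}$.
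In the large variant, let $M:=1$.
Define $h:=2\max\{1,\max|t_{uvq}|\}$.

\paragraph{The true tree.}
For each vertex $v$, there are two \emph{arms} $A_v$ and $B_v$.
The arm $A_v$ is a rooted caterpillar with $M+1$ taxa: a taxon $a_{v,q}$ at depth $q$ for each $q=1,\dots,M$, and one further taxon at depth $M$.
The arm $B_v$ has the same shape, with taxa $b_{v,q}$.
In addition, there are a taxon $s$ and \emph{spacers} $Z_0,\dots,Z_n$, each of which is a list of $k$ taxa.
All taxa introduced so far form the \emph{head} $H$.
The \emph{tail} is a list of $|H|+1$ further taxa, the last of which is called $z$.

An \emph{item} is an arm or a single taxon outside the arms.
The tree $T^*$ is the caterpillar whose items appear in the order
\[
s,\ Z_0,\ A_1,\ B_1,\ Z_1,\ A_2,\ B_2,\ Z_2,\ \dots,\ A_n,\ B_n,\ Z_n,\ \text{tail}.
\]
Thus, $A_v$ and $B_v$ are the items in positions $vg$ and $vg+1$.
Let $P_v$ be the set of taxa before $A_v$, and let $Q_v$ be the set of taxa after $B_v$.

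A \emph{cluster} is a subtree of $T^*$ that avoids $z$; clusters correspond to the edges of $T^*$.
The clusters $P_v\cup A_v$ are \emph{short}, and all other clusters that correspond to internal edges are \emph{long}.
Let $\cC$ be the family of clusters that are not short.
It satisfies the assumptions of Lemma~\ref{lem:spr}: the members $P_v\cup A_v\cup B_v$ have three children, and all other non-singleton members have two.

\paragraph{Edge lengths.}
Define
\[
e:=2^{k+2}hN,\qquad f:=2(1-2^{-k})\,e,\qquad W:=8eN^2 .
\]
These are even integers, and $24hN\le\frac32e\le f<2e$.
Pendant edges have length $eN$, and short clusters have length $f$.
Long clusters $C$ have the following lengths $\ell(C)$.
\begin{itemize}
\item In the small variant, $\ell(H):=3N^2W$, and $\ell(C):=W$ for all other long clusters.
\item In the large variant, we enumerate the long clusters as $C_1,C_2,\dots$ with $H$ last, and let $\ell(C_j):=4^{Nj}W$.
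\end{itemize}
In both variants, $\ell(C)\ge W$ for all long clusters, the shortest edge has length $f$, and
\begin{equation}\label{eq:head}
\ell(H)\ge W+2N\sum_{C\supsetneq H,\ C\text{ long}}\ell(C).
\end{equation}
The tail and inequality \eqref{eq:head} will only be needed in Section~\ref{sec:dynamics}.
Let $d$ be the path metric of $T^*$.

\paragraph{Errors.}
The input is $\delta:=d+\xi$, where $\xi:=\eta+\sum_v\nu_v$ and the symmetric functions $\nu_v$ and $\eta$ are defined as follows.
\begin{itemize}
\item The function $\nu_v$ equals $e$ on $A_v\times Z_{v-1}$ and $B_v\times Z_v$, and equals $-e$ on $B_v\times Z_{v-1}$ and $A_v\times Z_v$.
\item For $u<v$ and $1\le q\le M$, let
\[
\eta(a_{u,1},a_{v,q})=\eta(b_{u,1},b_{v,q})=-2t_{uvq},\qquad
\eta(a_{u,1},b_{v,q})=\eta(b_{u,1},a_{v,q})=2t_{uvq}.
\]
\item All other values are $0$.
\end{itemize}
These functions have disjoint supports, and $\|\eta\|_\infty\le h\le e$.
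Hence, the error ratio is at most $e/f=1/2+1/(2(2^k-1))\le1/2+\varepsilon$.
Both variants can be computed in polynomial time.

\begin{claim}\label{cl:hamming}
In both variants, $\delta$ is a metric.
In the small variant, it is the Hamming distance of binary sequences of length $O(N^5)$, which can be computed in polynomial time.
\end{claim}

\begin{claimproof}
We write $\delta$ as a combination of functions $\delta_S$ with non-negative integer coefficients; each copy of $\delta_S$ is one column of the sequences.
Give every short or long cluster its length as coefficient.
Give every pair $\{i,j\}$ the coefficient $(e-\xi(i,j))/2$, which is an integer between $0$ and $e$.
Let $m_i\le e(N-1)$ be the sum of the coefficients of the pairs containing $i$.
Together, the pairs contribute $m_i+m_j-(e-\xi(i,j))$ to the distance between $i$ and $j$.
Finally, give $\{i\}$ the coefficient $eN+e/2-m_i\ge0$.
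Pairs and singletons then contribute $2eN+\xi(i,j)$ in total, as required.
In the small variant, we have $h=2$ and $e=O(N)$, so the coefficients sum to $O(N^2W)=O(N^5)$.
\end{claimproof}

\subsection{The Landscape}

The trees that have all members of $\cC$ as subtrees are obtained from $T^*$ by choosing, independently for each $v$, one of three pairings:
\[
P_vA_v|B_vQ_v\ \ (\text{state }{+1}),\qquad
P_vB_v|A_vQ_v\ \ (\text{state }{-1}),\qquad
A_vB_v|P_vQ_v\ \ (\text{state }0).
\]
For $\sigma\in\{-1,0,+1\}^n$, let $T_\sigma$ be the tree with these states.
Changing one state is an NNI move.
We call $T_\sigma$ \emph{canonical} if no state is~$0$.
The next proposition says that the canonical trees form an exact copy of the \textsc{Max Cut} instance, which the search can never leave.

\begin{proposition}\label{prop:landscape}
In both variants, the following statements hold.
\begin{enumerate}[(i)]
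\item There is a constant $L_0$ such that $L_\delta(T_\sigma)=L_0+2^{-M-2}F(\sigma)$ for every canonical $T_\sigma$.
\item Every non-canonical tree is strictly longer than every canonical tree.
\item Every non-canonical tree has an improving SPR move. In the large variant, it has an improving NNI move.
\item If a TBR move turns a canonical tree $T_\sigma$ into a canonical tree $T_{\sigma'}$, then $\sigma$ and $\sigma'$ differ in at most one coordinate.
\end{enumerate}
\end{proposition}

\begin{proof}
Pendant edges contribute the same amount to the length of every tree.
Up to this constant, $L_\delta(T)=\Long(T)+\Rest(T)$, where
\[
\Long(T):=\sum_{C\text{ long}}\ell(C)\,c_T(C),\qquad
\Rest(T):=f\sum_{v}c_T(P_v\cup A_v)+L_\xi(T).
\]
By \eqref{eq:kraft}, any two trees $T$ and $T'$ satisfy
\begin{equation}\label{eq:rest}
|\Rest(T)-\Rest(T')|\le \tfrac12 nfN+eN\le eN^2=\tfrac W8
\quad\text{and}\quad
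|L_\eta(T)-L_\eta(T')|\le hN<\tfrac f4 .
\end{equation}
By \eqref{eq:atleastone}, all trees $T_\sigma$ attain the minimum of $\Long$.
We evaluate $\Rest$ on these trees in two claims.

\begin{claim}\label{cl:gadget}
For $T=T_\sigma$, the quantity $f\,c_T(P_v\cup A_v)+L_{\nu_v}(T)$ equals $5f/4$ if $\sigma_v=\pm1$, and $3f/2$ if $\sigma_v=0$.
\end{claim}

\begin{claimproof}
Regardless of the states, the taxa of $Z_{v-1}$ have depths $1,\dots,k$ in $P_v$, and those of $Z_v$ have depths $1,\dots,k$ in $Q_v$.
Since $e(1-2^{-k})=f/2$, we obtain
\[
\Delta_{\nu_v}(P_v,A_v)=\Delta_{\nu_v}(B_v,Q_v)=\tfrac f2,\qquad
\Delta_{\nu_v}(P_v,B_v)=\Delta_{\nu_v}(A_v,Q_v)=-\tfrac f2 .
\]
The function $\nu_v$ vanishes on all other pairs.
Each of these four averages enters $L_{\nu_v}(T)$ with factor $1/2$ if its two subtrees are paired, and with factor $1/4$ otherwise.
Hence, $L_{\nu_v}(T)$ equals $f/4$, $-f/4$, and $0$ in the states $+1$, $-1$, and $0$, respectively.
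Moreover, $c_T(P_v\cup A_v)$ equals $1$ in state $+1$, and $3/2$ in the other two states by \eqref{eq:nnisplit}.
\end{claimproof}

\begin{claim}\label{cl:coupling}
For every canonical tree $T_\sigma$, it holds that $L_\eta(T_\sigma)=2^{-M-2}F(\sigma)$.
\end{claim}

\begin{claimproof}
Let $\pi(A_v)$ and $\pi(B_v)$ be the positions of the arms of $v$ in $T_\sigma$.
They are $vg$ and $vg+1$ if $\sigma_v=+1$, and are exchanged otherwise.
Therefore,
\[
2^{\pi(A_u)}-2^{\pi(B_u)}=-\sigma_u2^{ug}
\qquad\text{and}\qquad
2^{-\pi(A_v)}-2^{-\pi(B_v)}=\sigma_v2^{-vg-1}.
\]
Consider a taxon at depth $1$ in an arm in position $\pi$, and a taxon at depth $q$ in an arm in position $\pi'>\pi$.
They are $q+3+\pi'-\pi$ edges apart, so their coefficient in the length is $2^{-q-2}2^{\pi}2^{-\pi'}$.
Thus, the four pairs associated with $t_{uvq}$ contribute
\[
-2t_{uvq}\,2^{-q-2}\bigl(2^{\pi(A_u)}-2^{\pi(B_u)}\bigr)\bigl(2^{-\pi(A_v)}-2^{-\pi(B_v)}\bigr)
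=t_{uvq}\,2^{-q-2-(v-u)g}\,\sigma_u\sigma_v .
\]
By \eqref{eq:digits}, the sum over $q$ is $2^{-M-2}w_{uv}\sigma_u\sigma_v$.
\end{claimproof}

The two claims prove (i).

For (ii) and (iii), let $T$ be non-canonical.
Assume first that $T=T_\sigma$, where $\sigma$ has a state~$0$.
By Claim~\ref{cl:gadget}, each state $0$ costs an additional $f/4$, which by \eqref{eq:rest} exceeds any possible difference in $L_\eta$.
Hence, $T$ is longer than every canonical tree, and changing a state $0$ to $+1$ is an improving NNI move.

Otherwise, some long cluster is not a subtree of $T$.
Lemma~\ref{lem:spr} provides an SPR move that decreases $\Long$ by at least $W/4$, and this move is improving by \eqref{eq:rest}.
It also shows that $\Long(T)$ exceeds the minimum of $\Long$ by at least $W/4$.
Again by \eqref{eq:rest}, $T$ is longer than every canonical tree.

In the large variant, let $j$ be the largest index such that $C_j$ is not a subtree of $T$, and apply Lemma~\ref{lem:nni} to $C_j$.
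The clusters with larger indices are compatible with $C_j$, so they remain subtrees and their contributions do not change.
By \eqref{eq:nnisplit}, the move changes $c_T(C_i)$ by at most $1/2$ for each $i<j$.
Hence, the length decreases by at least
\[
2^{-N}4^{Nj}W-\frac12\sum_{i<j}4^{Ni}W-\frac W8\ \ge\ 4^{N(j-1)}W\,(2^N-2)\ >\ 0 .
\]
This completes the proof of (ii) and (iii).

For (iv), assume that $\sigma$ and $\sigma'$ differ in coordinates $u<v$.
A \emph{witness} for $u$ consists of one taxon from each of $Z_{u-1}$, $A_u$, $B_u$, and $Z_u$, and a witness for $v$ is defined likewise.
The trees $T_\sigma$ and $T_{\sigma'}$ induce different trees on each witness.
Thus, it suffices to show that every edge of $T_\sigma$ has a witness entirely on one side.
There are two cases.
\begin{itemize}
\item One side of the edge is contained in a single item.
If this item is an arm, then it belongs to at most one of $u$ and $v$, and we take a witness for the other vertex.
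If it is a single taxon, then some witness avoids it because $k\ge2$.
\item The edge separates a prefix of the items from the remaining suffix.
If the prefix meets $Z_u$, then it contains a witness for $u$.
Otherwise, the suffix contains $Z_u$ and all later items, and therefore a witness for $v$.
\end{itemize}
This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pls}]
All three problems belong to \PLS, because a tree has polynomially many neighbors and $2^NL_\delta(T)$ is an integer that can be computed in polynomial time.

For hardness, we reduce from \textsc{Max Cut} and apply (F1).
We use the small variant for (a) and the large variant for (b); by Claim~\ref{cl:hamming}, the inputs have the required form.
We map each canonical tree $T_\sigma$ to $\sigma$, and all other trees to a fixed solution.
By Proposition~\ref{prop:landscape}(iii), every local optimum is canonical.
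By (i), (ii), and (iv), the improving moves from a canonical tree $T_\sigma$ correspond exactly to the improving flips from $\sigma$.
Hence, local optima are mapped to local optima, and the reduction is tight with $R$ being the set of canonical trees.
\end{proof}

\section{Dynamics}\label{sec:dynamics}

Tight reductions yield bad starting trees, but in practice the starting tree is computed from the data.
In this section, we show that the standard choice does not help.

\emph{Neighbor joining} maintains a set of \emph{nodes}, initially the taxa, with distances $\delta$ between them.
As long as there are $m\ge4$ nodes, it selects a pair $I,J$ minimizing
\[
\Gamma(I,J):=(m-2)\,\delta(I,J)-\sum_{Y\ne I}\delta(I,Y)-\sum_{Y\ne J}\delta(J,Y),
\]
and joins the two nodes into a new node, whose distance to each other node $Y$ is $\frac12(\delta(I,Y)+\delta(J,Y)-\delta(I,J))$.

Adding \emph{node terms} $x_I+x_J$ to the distances changes all values of $\Gamma$ by the same constant, and the update turns node terms into node terms.
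We may therefore omit the summand $-\delta(I,J)$ from the update.
The distance between two nodes is then the weighted average $\Delta_\delta$ between the corresponding subtrees \citep[cf.][]{GS06}.

In our instances, the errors cancel the short edges exactly as far as the BME length is concerned.
However, neighbor joining averages uniformly over all current nodes, and the error-free tail dilutes part of the errors.

\begin{proposition}\label{prop:nj}
In both variants, neighbor joining returns $T^*$, regardless of how ties are broken.
\end{proposition}

\begin{proof}
We show by induction that, until $H$ has become a single node, every step joins two nodes within $H$ that are siblings in $T^*$.
After that, $\xi$ vanishes between the remaining nodes, so their distances form an exact tree metric, and the remaining steps are correct by Proposition~\ref{prop:easy}.

Assume that all previous steps were as claimed and that $H$ still consists of at least two nodes.
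We refer to $-\Gamma(I,J)/2$ as the \emph{score} of a pair.
Up to node terms, the contribution of $d$ comes from the short and long clusters that consist of at least two nodes; only such clusters are considered below.
A cluster consisting of $r$ nodes contributes its length times $m-r$, $1$, or $r$ to the score if it contains two, one, or none of $I$ and $J$, respectively.
After subtracting a constant, it contributes its length times the \emph{bonus}
\[
m-2r,\qquad 1-r,\qquad\text{or}\qquad 0 .
\]
The bonuses have absolute value at most $N$.
For clusters within $H$, we have $m-2r\ge1$, because the tail consists of $|H|+1$ nodes.
No cluster separates two sibling nodes within $H$, so such a pair has a non-negative bonus from every cluster within $H$.
Finally, $\xi$ changes the difference between two scores by less than $3eN<W$.

Let $I,J$ be any pair other than two siblings within $H$.
We show that some pair of siblings within $H$ has a strictly higher score.

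\begin{itemize}
\item Suppose that $I$ and $J$ do not both lie in $H$.
Their bonus from every cluster within $H$ is non-positive, whereas any two siblings within $H$ have a bonus of at least $1$ from $H$ itself.
All other clusters contain $H$.
By \eqref{eq:head}, the siblings have the higher score.

\item Suppose that $I$ and $J$ lie in $H$, and let $C$ be the smallest cluster containing both.
Suppose also that $C$ properly contains a long cluster $C'$ with at least two nodes, and take two sibling nodes within $C'$.
Clusters that are not properly contained in $C$ give both pairs the same bonus.
Those properly contained in $C$ give $I,J$ a non-positive bonus, and $C'$ gives the siblings a bonus of at least $1$.
Since $\ell(C')\ge W$, the siblings have the higher score.

\item In the remaining case, $C$ properly contains a cluster with at least two nodes, but all such clusters are short.
Then $C=P_v\cup A_v\cup B_v$ for some $v$, and each of $P_v$, $A_v$, and $B_v$ is a single node.
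Write $\{I,J\}=\{K,B_v\}$ and $\{P_v,A_v\}=\{K,K'\}$.
Only the cluster $P_v\cup A_v$ distinguishes the two pairs, with bonuses $-1$ and $m-4$.
Hence,
\begin{align*}
\Gamma(K,K')-\Gamma(K,B_v)={}&-2f(m-3)+(m-3)\bigl(\Delta_\xi(K,K')-\Delta_\xi(K,B_v)\bigr)\\
&+\sum_Y\bigl(\Delta_\xi(B_v,Y)-\Delta_\xi(K',Y)\bigr),
\end{align*}
where $Y$ ranges over the $m-3$ nodes outside $C$.
By the averages computed in Claim~\ref{cl:gadget}, we have $\Delta_\xi(K,K')\le f/2+h$ and $\Delta_\xi(K,B_v)\ge-f/2-h$.
Every term of the sum is at most $2e$, and more than half of the terms belong to the tail and vanish.
Thus, the whole expression is at most $(m-3)(-f+2h+e)$, which is negative because $f\ge3e/2$ and $2h<e/2$.
\end{itemize}
This completes the induction.
\end{proof}

Hence, the search starts at the true tree.
It may nevertheless wander away from it for an exponentially long time.

\begin{theorem}\label{thm:dynamics}
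Let $\varepsilon>0$ and $\mathcal N\in\{\mathrm{NNI},\mathrm{SPR},\mathrm{TBR}\}$.
Consider sequences of improving $\mathcal N$-moves that start at the neighbor-joining tree, for inputs with error ratio at most $1/2+\varepsilon$.
\begin{enumerate}[(a)]
\item For infinitely many $N$, there is a metric on $N$ taxa for which every such sequence needs $2^{\Omega(N)}$ moves to reach a local optimum.
\item For infinitely many $N$, there are $N$ binary sequences of length $O(N^5)$ for whose Hamming distances every such sequence needs $2^{\Omega(\sqrt N)}$ moves to reach a local optimum.
\item Computing a local optimum that is reachable by such a sequence is \PSPACE-hard, even for Hamming distances of explicitly given binary sequences.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider an instance of \textsc{Max Cut} with an initial solution $\sigma^0$.
Replacing each $w_{uv}$ by $\sigma^0_u\sigma^0_vw_{uv}$ merely renames the solutions, so we may assume that $\sigma^0=(+1,\dots,+1)$.
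Then $T_{\sigma^0}=T^*$, which is the neighbor-joining tree by Proposition~\ref{prop:nj}.
By Proposition~\ref{prop:landscape}(i), (ii), and (iv), the sequences of improving $\mathcal N$-moves from $T^*$ correspond bijectively to the sequences of improving flips from $\sigma^0$.
This holds for both variants and all three neighborhoods.

Part (c) now follows from (F2) with the small variant.
For (a) and (b), take the instances of (F3), for which $n=O(r)$ and $b=O(r)$.
Our construction has $N=\Theta(nM)$ taxa.
This is $\Theta(r)$ in the large variant and $\Theta(r^2)$ in the small variant, while the number of moves is $\Omega(3^r)$.
\end{proof}

\section{Discussion}

We have determined the worst-case complexity of local search for balanced minimum evolution under the three standard tree rearrangements.
Below error ratio $1/2$, neighbor joining leaves nothing for the search to do.
At any fixed ratio above $1/2$, the search can run for exponentially many steps, and no other method finds a local optimum in polynomial time unless all problems in \PLS\ can be solved in polynomial time.

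Our bounds concern exact local optima, and the improvements along our long sequences are exponentially small compared with the distances.
An implementation that ignores improvements below a threshold $\kappa>0$ stops after at most $N\|\delta\|_\infty/(2\kappa)$ moves by \eqref{eq:kraft}.
Theorem~\ref{thm:dynamics} shows that some such stopping rule is necessary for a polynomial worst-case guarantee.

Several questions remain.
For NNI and polynomially bounded distances, we have proved exponential running time and \PSPACE-hardness, but not \PLS-completeness.
Lemma~\ref{lem:nni} only guarantees an exponentially small gain, so our small variant might have non-canonical local optima, although none is reachable from a canonical tree.
We also do not know what happens at error ratio exactly $1/2$, or when all distances are $1$ or $2$, a case in which the global problem is already \NP-hard \citep{FJ12}.
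Finally, it would be interesting to obtain similar results for tree search under the likelihood criterion.

\end{document}
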